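\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpazo}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMazur}{Theorem~\ref{thm:Mazur}}
\newtheorem*{thmEqui}{Theorem~\ref{thm:Equitransitive}}
\newtheorem*{thmClosed}{Theorem~\ref{thm:ClosedOrbits}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cst}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem*{qst*}{Question}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
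\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Mazur's rotation problem for Roelcke-precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We solve Mazur's rotation problem for Roelcke-precompact groups: if such a Polish group acts continuously by linear isometries on a Banach space, and transitively on its unit sphere, then the space is isometric to a Hilbert space.
  In particular, $\ell_2$ is the only infinite-dimensional transitive $\aleph_0$-categorical Banach space.
  This follows from a characterisation of Hilbert spaces, among all Banach spaces, by a uniform version of the conclusion of Effros's theorem.

  We also show that in an $\aleph_0$-categorical Banach space that is not isomorphic to a Hilbert space, the orbit of a generic vector is not closed.
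  Thus the failure of precise homogeneity observed in $L_p$ and in the Gurarij space occurs in every such space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is about the difference between transitive and minimal isometric actions, in the case of linear actions.
The classical question here is due to \textsc{Mazur} \cite{Banach}:

\begin{qst*}
  Let $X$ be a separable Banach space that is \emph{transitive}, i.e., whose group of linear isometries acts transitively on the unit sphere.
  Is $X$ a Hilbert space?
\end{qst*}

It is not known whether $X$ must be isomorphic to a Hilbert space, nor whether it must be isometric to one once it is isomorphic to one (see the surveys \cite{BR,CFR}).
There are, however, well-known near misses.
The spaces $L_p$, for $1 \leq p < \infty$, and the Gurarij space are \emph{almost transitive}: every orbit in the sphere is dense.
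They are also $\aleph_0$-categorical, so their isometry groups are Roelcke-precompact.

Every $\aleph_0$-categorical metric structure is approximately homogeneous, in that the realisations of a type form an orbit closure.
Ben Yaacov \cite{BY} investigated when such a structure, or one bi-interpretable with it, is \emph{precisely} homogeneous, and produced Roelcke-precompact groups with no non-trivial transitive isometric action on a complete space.
His proof for $\Aut^*(\mu)$, and the proof he proposes for the isometry group of the Gurarij space, both begin with an observation specific to the space at hand.
In $L_p$ some vectors have full support and some do not, and in the Gurarij space some vectors are smooth and some are not.
It is natural to wonder whether these are accidents.
After all, the Urysohn sphere is $\aleph_0$-categorical and precisely homogeneous, and a linear structure of the same kind might provide a counterexample to Mazur's question.

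We show that there is no such counterexample:

\begin{thmMazur}
  Let $G$ be a Roelcke-precompact, or merely locally Roelcke-precompact, Polish group, acting continuously by linear isometries on a Banach space $X$.
  If $G$ is transitive on the unit sphere, then $X$ is a Hilbert space.
  In particular, every transitive $\aleph_0$-categorical Banach space is a Hilbert space.
\end{thmMazur}

Here, as everywhere, ``is a Hilbert space'' is meant isometrically.
We assume neither amenability of $G$ nor any relation between the orbit of a pair of vectors and the norm on their span.

Roelcke-precompactness is used only once, to make Effros's theorem uniform.
Say that $X$ is \emph{$\varepsilon$-equitransitive} if there exists $\delta > 0$ such that for any three unit vectors $x,y,z$ with $\|x-y\| < \delta$, some linear isometry sends $x$ to $y$ and moves $z$ by at most $\varepsilon$.
The isometry may depend on $z$.
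Every separable transitive space has this property if $\delta$ is allowed to depend on the orbit of the pair $(x,z)$.
Our central result is the following, in which there is no assumption of separability or compactness:

\begin{thmEqui}
  Let $X$ be a Banach space.
  If $X$ is $\varepsilon$-equitransitive for some $\varepsilon < 1$, then it is isomorphic to a Hilbert space.
  It is a Hilbert space if and only if it is $\varepsilon$-equitransitive for every $\varepsilon > 0$.
\end{thmEqui}

Precise homogeneity is of interest also for spaces with many orbit closures in the sphere.
There an isometric conclusion is impossible, as $\ell_2 \oplus_1 \ell_2$ shows, but the isomorphic one holds in a strong form:

\begin{thmClosed}
  Let $X$ be an $\aleph_0$-categorical Banach space that is not isomorphic to a Hilbert space.
  Then the set of vectors whose orbit is closed is meagre.
  In particular, $X$ is not precisely homogeneous.
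\end{thmClosed}

Separable transitive spaces were known to be smooth and strictly convex \cite{BR,FR}.
Almost transitive spaces are uniformly convex when they are super-reflexive \cite{Finet}, and are Hilbert spaces when they admit an isometric reflection \cite{SZ}.
The closest relative of equitransitivity in Banach space theory is the micro-transitivity of Cabello Sánchez, Dantas, Kadets, Kim, Lee and Martín \cite{CDKKLM}, which they show to imply uniform convexity and uniform smoothness.
It requires one isometry to serve for all $z$ at once, which Effros's theorem does not provide even for Roelcke-precompact groups.
The closest relative in model theory is $d$-finiteness \cite{BU}, and the passage from transitivity to a continuity condition of this kind is in the spirit of \cite[Theorem~5.2]{BY}.

After preliminaries in Section~\ref{sec:Equi}, we show in Section~\ref{sec:Regularity} that the squared norm of an equitransitive space has a uniformly continuous, non-degenerate Hessian.
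The main work is to show that this Hessian is constant, in the absence of an invariant mean with which to average it.
We do so by playing the directions in which the Hessian is nearly largest against those in which it is nearly smallest.
If the norm is not Euclidean, the former produce a quadratic form that touches the squared norm from below at a given point $x$, with some room to spare in the direction of $x$ (Section~\ref{sec:Minorants} and Proposition~\ref{prp:Room}).
A random walk along the latter shows that there is never any such room (Proposition~\ref{prp:NoRoom}).
Testing smoothness and convexity against martingales is an idea that goes back to Pisier \cite{Pisier75}.
Section~\ref{sec:ClosedOrbits}, on closed orbits, is independent of Sections~\ref{sec:Regularity}--\ref{sec:Walks}.

We do not settle Mazur's question for arbitrary isometry groups.
What remains is explained in Section~\ref{sec:General}.

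\section{Equitransitive actions}
\label{sec:Equi}

Throughout, $X$ is a real Banach space of dimension at least two, with closed unit ball $B$ and unit sphere $S$.
Complex spaces are covered by restriction of scalars.
We denote by $\Iso(X)$ the group of surjective linear isometries with the topology of pointwise convergence, which is Polish when $X$ is separable.
It acts on $X^*$ by $g\varphi = \varphi \circ g^{-1}$.
We write
\begin{gather*}
  f(x) = \|x\|^2,
  \qquad
  \Delta_v F(y) = \frac{F(y+v) + F(y-v)}{2} - F(y),
\end{gather*}
where $F$ is any real function on $X$.

When a group $G$ acts by isometries on a complete metric space $Y$, we denote by $[y]$ the orbit closure of $y$, and by $Y \sslash G$ the complete metric space of orbit closures, as in \cite{BT}.
A subset $W$ of a topological group $G$ is \emph{Roelcke-precompact} if for every identity neighbourhood $U$ there is a finite set $E$ such that $W \subseteq UEU$.
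The group is \emph{locally Roelcke-precompact} if some identity neighbourhood is Roelcke-precompact \cite{Zielinski,BT26}.
By the Ryll-Nardzewski theorem, a separable space $X$ is \emph{$\aleph_0$-categorical} if and only if $B^n \sslash \Iso(X)$ is compact for all $n$, and the reader may take this as the definition.
In that case $\Iso(X)$ is Roelcke-precompact \cite{BT}.
See \cite{CRD} for more on this class of spaces.

We shall use three classical results.

\begin{fct}[Effros \cite{Effros}]
  \label{fct:Effros}
  Let a Polish group $G$ act continuously and transitively on a Polish space, and let $x$ be a point.
  Then the map $g \mapsto gx$ is open.
  In particular, if $x_n \to x$, then there are $u_n \to 1$ in $G$ with $u_n x = x_n$.
\end{fct}

\begin{fct}[Kwapień \cite{Kwapien}]
  \label{fct:Kwapien}
  A space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.
  In particular, so is a space $X$ such that both $X$ and $X^*$ have type $2$.
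\end{fct}

\begin{fct}[{\cite[Proposition~2.3]{BFGM}}]
  \label{fct:Renorming}
  A super-reflexive space $X$ admits an equivalent $\Iso(X)$-invariant norm that is uniformly convex and uniformly smooth.
\end{fct}

\begin{dfn}
  \label{dfn:Equitransitive}
  A group $G \leq \Iso(X)$ is \emph{$\varepsilon$-equitransitive} if there exists $\delta = \delta(\varepsilon) > 0$ such that for all $x,y,z \in S$ with $\|x-y\| < \delta$ there is $g \in G$ satisfying
  \begin{gather*}
    gx = y, \qquad \|gz - z\| \leq \varepsilon.
  \end{gather*}
  It is \emph{equitransitive} if this holds for every $\varepsilon > 0$.
  We say that $X$ has either property if $\Iso(X)$ does.
\end{dfn}

An $\varepsilon$-equitransitive group has open orbits in the connected space $S$, so it is transitive on $S$.
A Hilbert space is equitransitive, by means of plane rotations.

\begin{lem}
  \label{lem:UniformEffros}
  Let $G$ be a Polish group acting continuously by linear isometries on $X$, transitively on $S$.
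  \begin{enumerate}
  \item If $G$ is locally Roelcke-precompact, then $S^2 \sslash G$ is compact.
  \item If $S^2 \sslash G$ is compact, then $X$ is equitransitive.
  \end{enumerate}
\end{lem}
\begin{proof}
  The sphere is a continuous image of $G$, so it is Polish and Fact~\ref{fct:Effros} applies.

  For the first item, fix $x \in S$ and a Roelcke-precompact identity neighbourhood $W$.
  Given $\eta > 0$, let $U = \{u : \|ux - x\| < \eta\}$, and let $E$ be finite with $W \subseteq UEU$.
  If $g = uhu'$ with $u,u' \in U$ and $h \in E$, then $u^{-1}(x,gx) = (u^{-1}x,hu'x)$ is within $\eta$ of $(x,hx)$.
  Hence $\bigl\{ [x,y] : y \in Wx \bigr\}$ is totally bounded.
  Since $Wx$ is a neighbourhood of $x$ in $S$, there is $s > 0$ such that every $z \in S$ can be written as $z = (ry - x)/s$, with $y \in Wx$ and $r = \|x + sz\| \leq 1+s$.
  It follows that $S^2 \sslash G = \bigl\{ [x,z] : z \in S \bigr\}$ is totally bounded, and therefore compact.

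  For the second item, assume that for some $\varepsilon$ there are $x_n,y_n,z_n \in S$ with $\|x_n - y_n\| \to 0$ for which no $g \in G$ is as required.
  This property of a triple is $G$-invariant, so by compactness we may assume that $x_n \to x$ and $z_n \to z$.
  Then $y_n \to x$ as well.
  Choose $u_n,v_n \to 1$ with $u_n x = x_n$ and $v_n x = y_n$, and let $g_n = v_n u_n^{-1}$.
  Then $g_n x_n = y_n$ and $\|g_n z_n - z_n\| \leq 2\|z_n - z\| + \|g_n z - z\| \to 0$, a contradiction.
\end{proof}

\section{Regularity of the norm}
\label{sec:Regularity}

In this section $G \leq \Iso(X)$ is $\varepsilon$-equitransitive for some $\varepsilon < 1$, and $\delta = \delta(\varepsilon)$.
This allows us to repeat a small step many times while keeping control of one direction.
Indeed, given $x,y,z \in S$ with $x \neq y$, let $x_0 = x$.
As long as $\|x_j - x\| < \delta$, choose $g_j \in G$ such that $g_j x = x_j$ and $\|g_j z - z\| \leq \varepsilon$, and let $x_{j+1} = g_j y$.
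We call $(x_j)$ a \emph{chain for $(x,y)$ guided by $z$}.
All its steps have length $\|x-y\|$, so there are at least $\lceil \delta/\|x-y\| \rceil$ of them.

\begin{lem}
  \label{lem:Lipschitz}
  Every $G$-equivariant map from $S$ to $X$ or to $X^*$ is Lipschitz, and so is its positively homogeneous extension to $X$.
\end{lem}
\begin{proof}
  Let $e$ be such a map.
  Its norm is constant on $S$, say equal to $M$.
  Fix $x \neq y$ in $S$, and let $R = e(y) - e(x)$ and $n = \lceil \delta/\|x-y\| \rceil$.
  We may assume that $R \neq 0$.
  Along any chain for $(x,y)$ we have $e(x_{j+1}) - e(x_j) = g_j R$, so $\bigl\| \sum_{j<n} g_j R \bigr\| \leq 2M$.

  If $e$ takes values in $X$, guide the chain by $R/\|R\|$.
  Then $\|g_j R - R\| \leq \varepsilon\|R\|$, whence $n(1-\varepsilon)\|R\| \leq 2M$.
  If $e$ takes values in $X^*$, guide the chain by an arbitrary $z \in S$.
  Then $(g_j R)(z) = R(g_j^{-1} z) \geq R(z) - \varepsilon\|R\|$, and taking the supremum over $z$ we get the same bound.
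  In either case
  \begin{gather*}
    \|e(y) - e(x)\| \leq \frac{2M}{(1-\varepsilon)\delta} \|x-y\|.
  \end{gather*}
  The homogeneous extension of a bounded Lipschitz map on $S$ is always Lipschitz.
\end{proof}

\begin{prp}
  \label{prp:Duality}
  The space $X$ is uniformly convex and uniformly smooth, and its duality map $J\colon X \to X^*$ is a bi-Lipschitz bijection.
  Consequently, $X$ is isomorphic to a Hilbert space.
\end{prp}
\begin{proof}
  For $x \in S$, let
  \begin{gather*}
    d_x(z) = \lim_{t \searrow 0} \frac{\|x+tz\| + \|x-tz\| - 2}{t}.
  \end{gather*}
  This is a seminorm in $z$, and $M = \sup_{z \in S} d_x(z) \leq 2$ does not depend on $x$.
  Given $x,z \in S$, the convex function $s \mapsto \|x+sz\|$ is differentiable at arbitrarily small $s$.
  Hence there is $y \in S$ with $\|x-y\| < \delta$ and $d_y(z) = 0$.
  With $g$ as in Definition~\ref{dfn:Equitransitive} we get $d_x(z) = d_y(gz) \leq \varepsilon M$.
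  Thus $M = 0$, i.e., the norm is Gâteaux differentiable off the origin.

  Let $J(x)$ be the unique functional such that $\|J(x)\| = \|x\|$ and $J(x)x = f(x)$, so $2J$ is the derivative of $f$.
  It is equivariant, and therefore Lipschitz by Lemma~\ref{lem:Lipschitz}.
  In particular, $X$ is uniformly smooth, hence super-reflexive, and $J$ is onto.
  By transitivity, the norm given by Fact~\ref{fct:Renorming} is a multiple of the original one, so $X$ is uniformly convex (this is Finet's theorem \cite{Finet}).
  Choose $\gamma > 0$ such that $\|u+v\| \leq 2 - \gamma$ whenever $u,v \in S$ and $\|u-v\| \geq \delta$.
  For such $u,v$ we have $J(u)v \leq 1-\gamma$, so $\|J(u) - J(v)\| \geq \gamma$.

  Now let $x \neq y$ in $S$, and take a chain for $(x,y)$ guided by $(y-x)/\|y-x\|$.
  Since $x_{j+1} - x_j = g_j(y-x)$, we have $\|x_j - x\| \geq j(1-\varepsilon)\|y-x\|$.
  The chain therefore ends at some $x_n$, with $\|x_n - x\| \geq \delta$ and $n\|y-x\| \leq \delta/(1-\varepsilon) + 2$.
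  Since
  \begin{gather*}
    \gamma \leq \|J(x_n) - J(x)\| \leq n \|J(y) - J(x)\|,
  \end{gather*}
  the map $J^{-1}$ is Lipschitz on the dual sphere, and so on $X^*$.

  If $C$ is a Lipschitz constant for $J$, then $\Delta_v f(y) \leq C f(v)$ for all $y,v$.
  By induction on the number of summands, $X$ has type $2$.
  The same applies to $X^*$, whose duality map is $J^{-1}$, and we conclude by Fact~\ref{fct:Kwapien}.
\end{proof}

\begin{prp}
  \label{prp:Hessian}
  Assume that $G$ is equitransitive.
  Then for $x \neq 0$ and $z \in X$ the limit
  \begin{gather*}
    H_x(z) = \lim_{t \to 0} \frac{\bigl( J(x+tz) - J(x) \bigr) z}{t}
  \end{gather*}
  exists.
  It is a quadratic form in $z$, depends only on the ray through $x$, and satisfies $H_{gx}(gz) = H_x(z)$ for $g \in G$.
  The map $x \mapsto H_x$ is uniformly continuous in norm on $S$.
  Finally, the constants
  \begin{gather*}
    \kappa = \inf_{z \in S} H_x(z), \qquad K = \sup_{z \in S} H_x(z)
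  \end{gather*}
  do not depend on $x$, and $0 < \kappa \leq 1 \leq K < \infty$.
\end{prp}
\begin{proof}
  Let $C$ be a Lipschitz constant for both $J$ and $J^{-1}$, and let $h_t(x,z)$ denote the quotient in the statement.
  It is $G$-invariant, it is $2C$-Lipschitz in $z \in B$, and $h_t(sx,z) = h_{t/s}(x,z)$ for $s > 0$.
  Hence, for every $\eta > 0$ and all $x,y,z \in S$ with $\|x-y\| < \delta(\eta)$, we have
  \begin{gather}
    \label{eq:Equicontinuity}
    \bigl| h_t(x,z) - h_t(y,z) \bigr| \leq 2C\eta \qquad \text{for all } t \neq 0.
  \end{gather}
  The Lipschitz function $s \mapsto J(x+sz)z$ is differentiable almost everywhere, so $H_y(z)$ exists for some $y \in S$ arbitrarily close to $x$.
  By \eqref{eq:Equicontinuity}, $H_x(z)$ exists, and is uniformly continuous in $x \in S$, uniformly over $z \in S$.

  Let $E \subseteq X$ be finite-dimensional and $z \in E$.
  On $E \smallsetminus \{0\}$, the second derivative of $f$ in the direction $z$, in the sense of distributions, is the continuous function $x \mapsto 2H_x(z)$.
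  Distributional second derivatives are quadratic in the direction, so $H_x$ is a quadratic form on $E$, and $f$ is of class $C^2$ on $E \smallsetminus \{0\}$ with Hessian $2H_x$.
  Thus $H_x$ is a quadratic form on $X$, with $0 \leq H_x \leq Cf$ and $H_x(x) = f(x)$.

  Let $H_x(\cdot,\cdot)$ be the associated bilinear form.
  For small $t$ we have $J(x+tz) - J(x) = \int_0^t H_{x+sz}(z,\cdot)\,ds$.
  Dividing by $t$ and letting $t \to 0$, we get $\|H_x(z,\cdot)\| \geq \|z\|/C$.
  By the Cauchy--Schwarz inequality $\|H_x(z,\cdot)\|^2 \leq C H_x(z)$, so $\kappa \geq C^{-3}$.
  The remaining assertions follow from invariance and transitivity.
\end{proof}

Taylor's formula $f(y+v) = f(y) + 2J(y)v + 2\int_0^1 (1-s) H_{y+sv}(v)\,ds$ now gives
\begin{gather}
  \label{eq:Smooth}
  0 \leq f(y+v) - f(y) - 2J(y)v \leq K f(v),
  \\
  \label{eq:Taylor}
  \bigl| f(y+v) - f(y) - 2J(y)v - H_y(v) \bigr| \leq \omega\bigl( \|v\|/\|y\| \bigr) f(v) \qquad (y \neq 0),
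\end{gather}
where $\omega$ is non-decreasing and $\omega(s) \to 0$ as $s \to 0$.

\begin{rmk}
  \label{rmk:K}
  If $K = 1$, then $f(y+v) + f(y-v) \leq 2f(y) + 2f(v)$ for all $y,v$.
  Applying this to $(y+v)/2$ and $(y-v)/2$ gives the opposite inequality.
  So the parallelogram law holds, and $X$ is a Hilbert space.
\end{rmk}

\section{Quadratic minorants}
\label{sec:Minorants}

From here until the end of the proof of Proposition~\ref{prp:NoRoom}, we assume that $G$ is equitransitive and that $K > 1$, and we work towards a contradiction.

Our first aim is to touch $f$ from below, at any prescribed point, by a quadratic polynomial whose quadratic part is at least $\kappa f$.
This rests on a minimum principle.
In a direction where $H_y$ is nearly maximal, no translate of $f$ can be much more convex at $y$ than $f$ is.
An average of translates of $f$, minus $f$, is therefore nearly concave in that direction, and must approach its infimum at infinity.

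\begin{lem}
  \label{lem:MinimumPrinciple}
  Let $v_i \in X$ and $p_i \geq 0$ be finitely many vectors and weights, with $\sum p_i = 1$ and $\sum p_i v_i = 0$.
  Then for every $x \in X$,
  \begin{gather*}
    \sum p_i f(x+v_i) - f(x) \geq \inf_{y \in S} \sum p_i H_y(v_i).
  \end{gather*}
\end{lem}
\begin{proof}
  Let $u(x)$ denote the left hand side and $\mu$ the right hand side.
  Then $u \geq 0$ by convexity, $\liminf_{\|y\| \to \infty} u(y) \geq \mu$ by \eqref{eq:Taylor}, and by \eqref{eq:Smooth}
  \begin{gather}
    \label{eq:Superharmonic}
    \Delta_v u(y) \leq K f(v) - \Delta_v f(y).
  \end{gather}
  Assume that $u(x) \leq \mu - 3\eta$ for some $x$ and some $\eta > 0$.
  Choose $R \geq \|x\| + 1$ such that $u(y) \geq \mu - \eta$ whenever $\|y\| \geq R-1$.
  Let $a = \eta/R$ and $F = u - a\|{\cdot}\|$.
  Then $F(x) \leq \mu - 3\eta$, while $F(y) \geq \mu - 2\eta$ when $R-1 \leq \|y\| \leq R$.

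  We claim that there is $0 < \theta < \eta$ such that for every $y \in RB$ there is $v \in B$ with $\Delta_v F(y) \leq -\theta$.
  Fix $0 < r < \min\bigl( 1/4, a/(8K) \bigr)$.
  If $\|y\| \leq r$, take any $v$ of norm $4r$.
  Then $\Delta_v \|{\cdot}\|(y) \geq 2r$, so $\Delta_v F(y) \leq 16Kr^2 - 2ar < 0$.
  For the remaining $y$, fix $\beta > 0$ such that $\beta < a(K-1-\beta)/(2R)$.
  Choose $w \in S$ with $H_y(w) \geq K - \beta$, and let $v = sw$.
  By \eqref{eq:Taylor} and \eqref{eq:Superharmonic}, as $s \to 0$,
  \begin{gather*}
    \Delta_v u(y) \leq \beta s^2 + o(s^2),
    \\
    \Delta_v \|{\cdot}\|(y) = \frac{s^2}{2\|y\|} \left( H_y(w) - \frac{(J(y)w)^2}{f(y)} \right) + o(s^2) \geq \frac{K-1-\beta}{2R} s^2 + o(s^2),
  \end{gather*}
  where the error terms are uniform in $r \leq \|y\| \leq R$ and $w \in S$.
  One small value of $s$ thus serves for all these $y$, which proves the claim.

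  Now take $y \in RB$ with $F(y) < \inf_{RB} F + \theta$.
  Then $F(y) < \mu - 2\eta$, so $\|y\| < R-1$.
  With $v$ as in the claim, both $y+v$ and $y-v$ lie in $RB$, and at one of them $F$ is smaller than its infimum.
  This is a contradiction.
\end{proof}

\begin{lem}
  \label{lem:Minorant}
  For every $x \in X$ there is a quadratic form $Q$ with $\kappa f \leq Q \leq K f$ such that
  \begin{gather*}
    f(x+v) \geq f(x) + 2J(x)v + Q(v) \qquad \text{for all } v \in X.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $D(v) = f(x+v) - f(x) - 2J(x)v$, and let $\cQ$ be the set of quadratic forms between $\kappa f$ and $Kf$.
  It is convex, it is compact under pointwise convergence, and it contains every $H_y$.
  Assume that no $Q \in \cQ$ satisfies $Q \leq D$.
  By compactness there are $v_1,\ldots,v_n$ such that the compact convex set $\bigl\{ ( Q(v_i) - D(v_i) )_i : Q \in \cQ \bigr\}$ misses $(-\infty,0]^n$.
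  By separation there are $p_i \geq 0$ and $\eta > 0$ such that
  \begin{gather*}
    \sum_{i=1}^n p_i \bigl( Q(v_i) - D(v_i) \bigr) \geq 2\eta \qquad \text{for all } Q \in \cQ.
  \end{gather*}
  For $s > 0$, add the vector $v_0 = -s \sum_{i=1}^n p_i v_i$ with weight $p_0 = 1/s$.
  By \eqref{eq:Smooth}, the new term is at least $-p_0 K f(v_0)$, which exceeds $-\eta$ when $s$ is small.
  Since now $\sum_{i=0}^n p_i v_i = 0$, we obtain
  \begin{gather*}
    \sum_{i=0}^n p_i H_y(v_i) \geq \eta + \sum_{i=0}^n p_i \bigl( f(x+v_i) - f(x) \bigr) \qquad \text{for all } y \in S.
  \end{gather*}
  After division by the total weight, this contradicts Lemma~\ref{lem:MinimumPrinciple}.
\end{proof}

The next definition records the room that is left between a homogeneous minorant of $f$ and the lower bound $\kappa f$.

\begin{dfn}
  \label{dfn:Admissible}
  Let $\cA$ be the set of pairs $(\Lambda,\varphi)$, where $\Lambda$ is a quadratic form on $X$ and $\varphi \in X^*$, such that
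  \begin{gather*}
    \kappa f + \varphi^2 \leq \Lambda \leq f.
  \end{gather*}
  For $x \neq 0$, let
  \begin{gather*}
    U_x = \bigl\{ \varphi : (\Lambda,\varphi) \in \cA \text{ for some } \Lambda \text{ with } \Lambda(x) = f(x) \bigr\},
    \qquad
    V_x = \bigcap_{\varphi \in U_x} \ker \varphi.
  \end{gather*}
\end{dfn}

The set $\cA$ is $G$-invariant and compact under pointwise convergence.
The closed subspace $V_x$ depends only on the ray through $x$, and $V_{gx} = gV_x$.

\begin{lem}
  \label{lem:Homogenise}
  Let $q = Q + \ell - \alpha$, where $Q \geq \kappa f$ is a quadratic form, $\ell \in X^*$ and $\alpha > 0$, and assume that $q \leq f$.
  Let $\varphi = \ell/(2\sqrt{\alpha})$ and $\Lambda = Q + \varphi^2$.
  Then $(\Lambda,\varphi) \in \cA$, and
  \begin{gather*}
    f - q = (f - \Lambda) + \bigl( \varphi - \sqrt{\alpha} \bigr)^2.
  \end{gather*}
\end{lem}
\begin{proof}
  For $s \neq 0$ we have $Q(v) + s\ell(v) - s^2\alpha = s^2 q(v/s) \leq f(v)$.
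  The supremum of the left hand side over $s$ is $\Lambda(v)$, so $\Lambda \leq f$.
  The rest is immediate.
\end{proof}

\section{Two random walks}
\label{sec:Walks}

Fix $x \in S$.
We shall prove both that $x \notin V_x$ and that $x \in V_x$.
Each proof uses a short random walk starting at $x$, all of whose steps are copies of a single pair $(x,z)$.
Equitransitivity keeps the direction of the steps close to $z$, for a length of time that does not depend on $z$.

\begin{cst}
  \label{cst:Walk}
  Let $0 < \varepsilon < 1$.
  Choose $0 < r \leq 1/4$ such that $\|y-x\| \leq r$ implies $\bigl\| y/\|y\| - x \bigr\| < \delta(\varepsilon)$, and let $t = \varepsilon^2 r^2/K$.

  Given $z \in S$ and $n \geq 1$, let $s = \sqrt{t/n}$, and let $\xi_0,\ldots,\xi_{n-1}$ be independent uniformly distributed signs.
  Define $y_0 = x$ and $y_{k+1} = y_k + s \xi_k z_k$, where $z_k$ is chosen as a function of $y_k$ in the following way.
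  If $\|y_k - x\| \leq r$, then $z_k = gz$ for some $g \in G$ such that $gx = y_k/\|y_k\|$ and $\|gz - z\| \leq \varepsilon$.
  Otherwise $z_k = 0$, so the walk remains at $y_k$ from then on.
  We write
  \begin{gather*}
    y = y_n,
    \qquad
    m = y - x,
    \qquad
    \tau = s^2 \sum_{k<n} f(z_k),
    \qquad
    b = s \sum_{k<n} \xi_k,
    \qquad
    \rho = m - bz.
  \end{gather*}
  Notice that $\tau \leq t$, that $\bE b^2 = t$, and that $1/2 \leq \|y_k\| \leq 3/2$ for all $k$.
\end{cst}

\begin{lem}
  \label{lem:Walk}
  With this notation:
  \begin{enumerate}
  \item For every $v \in X$ we have $\bE f(v+m) \leq f(v) + K\, \bE\tau$.
  \item We have $\bP(\tau < t) \leq \varepsilon^2$ and $\bE f(\rho) \leq 2K\varepsilon^2 t$.
  \item For every quadratic form $Q$ and every $v \in X$ we have $\bE Q(v+m) = Q(v) + s^2\, \bE \sum_k Q(z_k)$.
  \item There is a random variable $M$, with $\bE M = 0$ and $\bE M^2 \leq 3t$, such that
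    \begin{gather*}
      \bigl| f(y) - 1 - H_x(z)\tau - 2 \bigl( J(x)z \bigr) M \bigr| \leq t\, \omega(2s).
    \end{gather*}
  \end{enumerate}
\end{lem}
\begin{proof}
  Items (i) and (iii) are obtained by averaging over one sign at a time, using \eqref{eq:Smooth} for the former.

  If $\tau < t$, then the walk has stopped, so $\|m\| > r$.
  By (i), this has probability at most $Kt/r^2 = \varepsilon^2$.
  Since $\rho = s\sum \xi_k (z_k - z)$, the argument for (i) also gives
  \begin{gather*}
    \bE f(\rho) \leq K s^2 \sum_k \bE f(z_k - z) \leq K \bigl( \varepsilon^2 t + \bE(t - \tau) \bigr) \leq 2K\varepsilon^2 t.
  \end{gather*}

  When $z_k \neq 0$, invariance gives $H_{y_k}(z_k) = H_x(z)$ and $J(y_k)z_k = \|y_k\| J(x)z$.
  Summing \eqref{eq:Taylor} over the steps, we obtain (iv) with $M = s \sum \xi_k \|y_k\| f(z_k)$.
\end{proof}

In both of the following proofs we fix a sequence $(z^n)$ in $S$, and run the walk with $n$ steps and with $z = z^n$.
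Limits are taken as $n \to \infty$, with $\varepsilon$, and therefore $t$, held fixed.
The dependence of $y$, $m$, $\tau$, $b$ and $\rho$ on $n$ is suppressed from the notation.

\begin{prp}
  \label{prp:Room}
  There is $\varphi \in U_x$ such that $\varphi(x) > 0$.
  In other words, $x \notin V_x$.
\end{prp}
\begin{proof}
  Choose $z^n \in S$ with $H_x(z^n) \to K$.
  Since $K > 1$, we may fix $\varepsilon$ so small that
  \begin{gather*}
    \alpha = t \Bigl( K(1-\varepsilon^2) - \bigl( 1 + \varepsilon\sqrt{2K} \bigr)^2 \Bigr) > 0.
  \end{gather*}
  By Lemma~\ref{lem:Minorant}, for each of the finitely many values of $y$ there is a polynomial $q_y \leq f$ of degree two, with quadratic part at least $\kappa f$, such that $q_y(y) = f(y)$.
  Define
  \begin{gather*}
    q^n(v) = \bE\, q_y(v+m) - K\, \bE\tau.
  \end{gather*}
  This is again a polynomial of degree two with quadratic part at least $\kappa f$, and $q^n \leq f$ by Lemma~\ref{lem:Walk}(i).
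  By Lemma~\ref{lem:Walk}(iv),
  \begin{gather*}
    q^n(x) = \bE f(y) - K\, \bE\tau \longrightarrow 1 = f(x).
  \end{gather*}
  On the other hand, $m = bz^n + \rho$, so by Lemma~\ref{lem:Walk}(ii) and Minkowski's inequality,
  \begin{gather*}
    q^n(0) \leq \bE f(m) - K\, \bE\tau \leq t \bigl( 1 + \varepsilon\sqrt{2K} \bigr)^2 - Kt(1-\varepsilon^2) = -\alpha.
  \end{gather*}
  Lemma~\ref{lem:Homogenise} now yields pairs $(\Lambda_n,\varphi_n) \in \cA$ such that $\Lambda_n(x) \to f(x)$ and $\liminf \varphi_n(x) \geq \sqrt{\alpha}$.
  Any cluster point of this sequence in $\cA$ provides the desired $\varphi$.
\end{proof}

The idea of the second proof is as follows.
Along a walk in directions where the Hessian is nearly minimal, a functional in $U_x$ is constant and essentially stays in $U_y$.
If $x \notin V_x$, this forces $\|y\| - 1$ to be at most quadratic in $\|y-x\|$.
However, the norm grows steadily along the walk, even at times when the walk returns very close to $x$.

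\begin{prp}
  \label{prp:NoRoom}
  We have $x \in V_x$.
\end{prp}
\begin{proof}
  Assume not.
  For $v \neq 0$, let $a(v)$ be the point of $V_v$ nearest to $v$, which exists and is unique by uniform convexity, and let $e(v) = v - a(v)$.
  These maps are equivariant and positively homogeneous.
  Hence $\|e(v)\| = c\|v\|$ for a constant $0 < c \leq 1$, and $e$ is Lipschitz by Lemma~\ref{lem:Lipschitz}.

  Let $\psi = J\bigl( e(x) \bigr)/c$.
  This functional has norm one.
  It vanishes on $V_x$, since $a(x)$ is the nearest point, so $\psi(x) = \psi\bigl( e(x) \bigr) = c$.
  As $X$ is reflexive, $\psi$ belongs to the norm-closed linear span of $U_x$.
  By \eqref{eq:Smooth}, for every $v \neq 0$,
  \begin{gather*}
    2c \|e(v)\| \leq f\bigl( e(v) \bigr) + c^2 \leq 2c\, \psi\bigl( e(v) \bigr) + K f\bigl( e(v) - e(x) \bigr).
  \end{gather*}
  Therefore there is a constant $C_0$ such that
  \begin{gather}
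    \label{eq:Flat}
    0 \leq c\|v\| - \psi\bigl( e(v) \bigr) \leq C_0 f(v-x).
  \end{gather}

  Choose $z^n \in S$ with $H_x(z^n) \to \kappa$, independently of $\varepsilon$, and run the walks for any fixed $\varepsilon$.

  \medskip\noindent
  \emph{Step 1: $\psi\bigl( e(y) \bigr) \to c$ in probability.}
  Let $\varphi \in U_x$, as witnessed by $\Lambda$.
  By items (iii) and (iv) of Lemma~\ref{lem:Walk},
  \begin{align*}
    \bE (f-\Lambda)(y) + \bE \varphi(m)^2
    & = \bE f(y) - 1 - s^2\, \bE \sum_k (\Lambda - \varphi^2)(z_k)
    \\ & \leq \bE f(y) - 1 - \kappa\, \bE\tau \longrightarrow 0.
  \end{align*}
  Both terms on the left are non-negative, so $(f-\Lambda)(y) \to 0$ and $\varphi(m) \to 0$ in probability.
  For $\gamma \geq 0$, let
  \begin{gather*}
    \beta(\gamma) = \sup\, \Bigl\{ \bigl| \varphi'\bigl( a(x) \bigr) \bigr| : (\Lambda',\varphi') \in \cA, \ (f - \Lambda')(x) \leq \gamma \Bigr\}.
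  \end{gather*}
  Since $\cA$ is compact and $a(x) \in V_x$, we have $\beta(\gamma) \to 0$ as $\gamma \to 0$.
  Transporting $(\Lambda,\varphi)$ by an element of $G$ that sends $y/\|y\|$ to $x$, we see that
  \begin{gather*}
    \bigl| \varphi\bigl( a(y) \bigr) \bigr| \leq \|y\|\, \beta\bigl( (f-\Lambda)(y)/f(y) \bigr),
  \end{gather*}
  so $\varphi\bigl( a(y) \bigr) \to 0$ in probability as well.
  The walks do not depend on $\varphi$, and the vectors $m$ and $a(y)$ are uniformly bounded.
  Both limits therefore hold for every functional in the closed span of $U_x$, and in particular for $\psi$.
  Since $e(y) = x + m - a(y)$, the assertion follows.

  Let $\theta = \bigl| \psi\bigl( e(y) \bigr) - c \bigr|$.
  It is uniformly bounded, so $\bE\theta \to 0$.
  By \eqref{eq:Flat} there is a constant $C_1 > 0$, depending on neither $\varepsilon$ nor $n$, such that
  \begin{gather}
    \label{eq:Key}
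    \bigl| f(y) - 1 \bigr| \leq C_1 \bigl( f(m) + \theta \bigr).
  \end{gather}

  \medskip\noindent
  \emph{Step 2: $J(x)z^n \to 0$.}
  By \eqref{eq:Smooth} and \eqref{eq:Key} we have $2|J(x)m| \leq (C_1 + K) f(m) + C_1 \theta$.
  Also, $\bE f(m) \leq Kt$ and $J(x)m = b\, J(x)z^n + J(x)\rho$.
  Since $\bE b^2 = t$ and $\bE b^4 \leq 3t^2$, Hölder's inequality gives $\bE|b| \geq \sqrt{t/3}$.
  Taking expectations and using Lemma~\ref{lem:Walk}(ii),
  \begin{gather*}
    \limsup_n \bigl| J(x)z^n \bigr| \leq \sqrt{3} \left( \varepsilon\sqrt{2K} + \frac{(C_1+K)K}{2} \sqrt{t} \right).
  \end{gather*}
  The left hand side does not depend on $\varepsilon$, and $\sqrt{t} \leq \varepsilon$.
  It therefore vanishes.

  \medskip\noindent
  \emph{Step 3: the contradiction.}
  By Step 2 and Lemma~\ref{lem:Walk}(iv), $f(y) - 1 - \kappa\tau \to 0$ in probability.
  Let $\sigma = \kappa/(8C_1)$, and consider the event
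  \begin{gather*}
    A_n = \bigl\{ \tau = t, \ b^2 \leq \sigma t, \ f(\rho) \leq \sigma t \bigr\}.
  \end{gather*}
  On this event $f(m) \leq 4\sigma t$, so by \eqref{eq:Key},
  \begin{gather*}
    f(y) - 1 - \kappa\tau \leq -\frac{\kappa t}{2} + C_1\theta.
  \end{gather*}
  It follows that $\bP(A_n) \to 0$.
  On the other hand, let $N$ be a standard Gaussian variable.
  By the central limit theorem and Lemma~\ref{lem:Walk}(ii),
  \begin{gather*}
    \liminf_n \bP(A_n) \geq \bP(N^2 \leq \sigma) - \varepsilon^2 - \frac{2K\varepsilon^2}{\sigma}.
  \end{gather*}
  Since $\sigma$ does not depend on $\varepsilon$, this is positive when $\varepsilon$ is small enough.
\end{proof}

We now drop the standing assumptions and collect the results.

\begin{thm}
  \label{thm:Equitransitive}
  Let $X$ be a Banach space.
  If $X$ is $\varepsilon$-equitransitive for some $\varepsilon < 1$, then it is isomorphic to a Hilbert space.
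  It is a Hilbert space if and only if it is $\varepsilon$-equitransitive for every $\varepsilon > 0$.
\end{thm}
\begin{proof}
  The first assertion is Proposition~\ref{prp:Duality}, and we have already observed that Hilbert spaces are equitransitive.
  Let $X$ be equitransitive.
  If $K > 1$, then Propositions~\ref{prp:Room} and~\ref{prp:NoRoom} contradict one another.
  So $K = 1$, and $X$ is a Hilbert space by Remark~\ref{rmk:K}.
\end{proof}

\begin{thm}
  \label{thm:Mazur}
  Let $G$ be a Polish group acting continuously by linear isometries on a Banach space $X$, transitively on the unit sphere $S$.
  Assume that $G$ is locally Roelcke-precompact, or just that $S^2 \sslash G$ is compact.
  Then $X$ is a Hilbert space.
  In particular, every transitive $\aleph_0$-categorical Banach space is a Hilbert space.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:UniformEffros} and Theorem~\ref{thm:Equitransitive}.
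\end{proof}

\begin{rmk}
  The hypothesis that $G$ is Polish cannot be omitted.
  A non-principal ultrapower of $L_p$ over $\bN$ is transitive (see \cite{CFR}), and it inherits from $L_p$ the compactness of $S^2 \sslash \Iso(X)$.
\end{rmk}

The following extends the observations about supports and smooth points that were recalled in the introduction.
For weak elimination of metric imaginaries, see \cite[Section~1]{BY}.

\begin{cor}
  \label{cor:Named}
  Let $X$ be an almost transitive $\aleph_0$-categorical Banach space that is not a Hilbert space.
  Then $(X,x)$ is not $\aleph_0$-categorical for any non-zero $x \in B$.
  If, in addition, $X$ has weak elimination of metric imaginaries, then a complete metric space on which $\Iso(X)$ acts continuously, isometrically and transitively is a single point.
\end{cor}
\begin{proof}
  The orbit closure $[x]$ is a sphere, so by Theorem~\ref{thm:Mazur} it is not an orbit.
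  By \cite[Lemma~1.14]{BY}, the structure $(X,x)$ is $\aleph_0$-categorical if and only if $[x]$ is an orbit, whence the first assertion.
  By \cite[Theorem~2.1]{BY}, the second assertion holds for the automorphism group of any $\aleph_0$-categorical structure with weak elimination of metric imaginaries in which no orbit closure, other than a single point, is an orbit.
\end{proof}

\section{Closed orbits in $\aleph_0$-categorical Banach spaces}
\label{sec:ClosedOrbits}

We now give up transitivity.
An $\aleph_0$-categorical space is precisely homogeneous when the orbit of every finite tuple is closed.
We shall only need this for single vectors, and only for a non-meagre set of them.

For a separable space $X$ and a group $G \leq \Iso(X)$, let
\begin{gather*}
  T(X,G) = \{ x \in X : B \sslash G_x \text{ is compact} \},
\end{gather*}
where $G_x$ is the stabiliser of $x$.
This set does not change when the norm is replaced with an equivalent $G$-invariant one.
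The first lemma is a case of the argument for \cite[Theorem~5.2]{BY}.

\begin{lem}
  \label{lem:ClosedOrbit}
  Let $G \leq \Iso(X)$ be closed, with $B^2 \sslash G$ compact.
  If $Gx$ is closed, then $x \in T(X,G)$.
\end{lem}
\begin{proof}
  Let $(z_n)$ be a sequence in $B$.
  Passing to a subsequence, there are $g_n \in G$ such that $g_n x \to x'$ and $g_n z_n \to z$.
  Since $x' \in Gx$, we may assume that $x' = x$.
  By Fact~\ref{fct:Effros}, applied to the Polish space $Gx$, there are $u_n \to 1$ with $u_n x = g_n x$.
  Then $h_n = u_n^{-1} g_n$ belongs to $G_x$, and $h_n z_n \to z$.
\end{proof}

\begin{lem}
  \label{lem:FinitelyManyDirections}
  Assume that $T(X,G)$ is non-meagre.
  Then there are a non-empty open set $O \subseteq X$ and vectors $v_1,\ldots,v_k$ with the following property.
  For every $G$-invariant convex function $F\colon X \to \bR$ that is bounded on bounded sets,
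  \begin{gather*}
    \Delta_{tz} F(y) \leq \sum_{i=1}^k \Delta_{tv_i} F(y) \qquad \text{for all } y \in O, \ z \in B, \ t > 0.
  \end{gather*}
\end{lem}
\begin{proof}
  Fix a countable dense subset of $B$.
  For each $y \in T(X,G)$, it has a finite subset $Z$ such that every point of $B$ is within $1/4$ of $G_y Z$.
  A single $Z$ serves for a non-meagre set $Y$ of such $y$.
  Let $O$ be the interior of $\overline{Y}$, and let $\{v_1,\ldots,v_k\} = 2Z$.

  For $y \in Y$ and $t > 0$, the function $N(z) = \Delta_{tz} F(y)$ is convex, non-negative and $G_y$-invariant, and it vanishes at $0$.
  Let $M = \sup_B N < \infty$.
  Write $z \in B$ as $h v_i/2 + z'$, with $h \in G_y$ and $\|z'\| \leq 1/4$.
  Then $N(z) \leq N(v_i)/2 + N(2z')/2 \leq N(v_i)/2 + M/4$, so $M \leq \sum_i N(v_i)$.
  This proves the inequality on $Y$.
  Since $F$ is continuous, it extends to $\overline{Y}$.
\end{proof}

\begin{fct}
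  \label{fct:Asplund}
  \begin{enumerate}
  \item If $X$ is not super-reflexive, then some ultrapower of $X$ has a separable subspace with non-separable dual.
  \item If $X$ is separable and $X^*$ is not, then there are a non-empty bounded set $A \subseteq X^*$ and $\eta > 0$ such that every weak$^*$ slice of $A$ has diameter greater than $\eta$.
  \item A continuous convex function on a separable Banach space is Gâteaux differentiable at a dense set of points.
  \end{enumerate}
\end{fct}
\begin{proof}
  For the last two items see \cite[Chapters~1 and~2]{Phelps}.
  For the first, $X^*$ is not super-reflexive either, so some ultrapower $(X^*)_\cU$ fails the Radon--Nikodým property (see \cite[Chapter~11]{Pisier16}).
  So does $(X_\cU)^*$, which contains it.
  Finally, the dual of a space has the Radon--Nikodým property if all its separable subspaces have separable duals (see \cite{DU}).
\end{proof}

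\begin{lem}
  \label{lem:Superreflexive}
  Assume that $B^n \sslash G$ is compact for all $n$, and that $T(X,G)$ is non-meagre.
  Then $X$ is super-reflexive.
\end{lem}
\begin{proof}
  Assume not, and let $Y \subseteq X_\cU$ be separable with non-separable dual.
  Choose a dense sequence $(y_i)_{i \in \bN}$ in the unit ball of $Y$, and represent each $y_i$ by a family $(y_{i,j})_j$ in $B$.
  The space $B^\bN \sslash G$ is compact, so the classes $[(y_{i,j})_i]$ converge along $\cU$ to some class $[(x_i)_i]$.
  Then $y_i \mapsto x_i$ extends to an isometric embedding of $Y$ in $X$.
  Hence $X^*$ is not separable.

  Let $A$ and $\eta$ be as in Fact~\ref{fct:Asplund}(ii).
  Every weak$^*$ slice of $GA$ contains a weak$^*$ slice of some $gA$, so we may assume that $A$ is $G$-invariant.
  Then $F(y) = \sup_{\varphi \in A} \varphi(y)$ is invariant, convex and Lipschitz.
  Given $y$ and $\alpha > 0$, there are $\varphi,\varphi' \in A$, both greater than $F(y) - \alpha$ at $y$, and $z \in B$ such that $(\varphi - \varphi')(z) > \eta$.
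  It follows that $\sup_{z \in B} \Delta_{tz} F(y) \geq \eta t/2$ for all $y$ and all $t > 0$.
  This contradicts Lemma~\ref{lem:FinitelyManyDirections} at any $y \in O$ where $F$ is Gâteaux differentiable, since there each $\Delta_{tv_i} F(y)$ is $o(t)$.
\end{proof}

The last lemma deduces type $2$ from second order smoothness of a convex function on an open set.
Arguments of this kind are classical; compare Fabian, Whitfield and Zizler \cite{FWZ} and Fabian \cite{Fabian}.

\begin{lem}
  \label{lem:Type2}
  If $X$ is uniformly convex and $T(X,G)$ is non-meagre, then $X$ has type $2$.
\end{lem}
\begin{proof}
  Let $O$ and $v_1,\ldots,v_k$ be as in Lemma~\ref{lem:FinitelyManyDirections}, and let $y_0 + 2rB \subseteq O$ with $r > 0$.
  Choose a smooth, compactly supported probability density $\chi$ on $\bR^k$ such that $\|\sum s_i v_i\| \leq r$ on its support.
  Let
  \begin{gather*}
    \tilde f(y) = \int f\Bigl( y + \sum s_i v_i \Bigr) \chi(s)\,ds.
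  \end{gather*}
  A second difference of $\tilde f$ in the direction $v_i$ can be transferred to $\chi$, so $\Delta_{tv_i} \tilde f(y) = O(t^2)$, uniformly for $y \in y_0 + rB$ and $0 < t \leq 1$.
  Integrating the inequality of Lemma~\ref{lem:FinitelyManyDirections}, we find $C$ such that
  \begin{gather}
    \label{eq:LocalSmooth}
    \Delta_z \tilde f(y) \leq C \|z\|^2 \qquad \text{for all } y \in y_0 + rB, \ z \in B.
  \end{gather}
  Let $F \geq 0$ be obtained from $\tilde f$ by subtracting a supporting affine function at $y_0$.
  It satisfies \eqref{eq:LocalSmooth} as well, and $F(y_0) = 0$.
  Since $f$ is uniformly convex on bounded sets, so is $F$.
  Hence there is $\gamma > 0$ such that $F \geq \gamma$ outside $y_0 + rB$.

  Let $z_1,\ldots,z_n \in X$ satisfy $\sum \|z_i\|^2 = \sigma \leq 1$, and let $m = \sum \xi_i z_i$, where the $\xi_i$ are independent random signs.
  Stop the walk $y_0 + \sum_{i \leq j} \xi_i z_i$ when it first leaves $y_0 + rB$.
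  By \eqref{eq:LocalSmooth}, the expectation of $F$ at the final position of the stopped walk is at most $C\sigma$, so $\bP(\|m\| > r) \leq C\sigma/\gamma$.
  By the inequalities of Kahane and of Paley--Zygmund, there is an absolute constant $p > 0$ such that $\|m\| > \frac12 (\bE\|m\|^2)^{1/2}$ with probability at least $p$.
  Fix $\sigma > 0$ such that $C\sigma/\gamma < p$.
  Then $\bE\|m\|^2 \leq 4r^2$, and by homogeneity $X$ has type $2$.
\end{proof}

\begin{thm}
  \label{thm:ClosedOrbits}
  Let $X$ be a separable Banach space and $G \leq \Iso(X)$ a closed subgroup such that $B^n \sslash G$ is compact for all $n$.
  For example, $X$ may be $\aleph_0$-categorical and $G = \Iso(X)$.
  If $X$ is not isomorphic to a Hilbert space, then the set of $x \in X$ such that $Gx$ is closed is meagre.
\end{thm}
\begin{proof}
  Assume that this set is non-meagre.
  By Lemma~\ref{lem:ClosedOrbit}, so is $T(X,G)$, and by Lemma~\ref{lem:Superreflexive}, $X$ is super-reflexive.
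  By Fact~\ref{fct:Renorming}, we may assume that the norm is uniformly convex and uniformly smooth.
  Then $X$ has type $2$, by Lemma~\ref{lem:Type2}.

  The dual $X^*$ is separable and uniformly convex.
  The duality map $J\colon X \to X^*$ is an equivariant homeomorphism, which is uniformly continuous on $B$ and maps $B$ onto the dual ball.
  It therefore sends $T(X,G)$ into $T(X^*,G)$, which is consequently non-meagre.
  By Lemma~\ref{lem:Type2} again, $X^*$ has type $2$, and we conclude by Fact~\ref{fct:Kwapien}.
\end{proof}

\begin{rmk}
  One cannot replace ``isomorphic'' with ``isometric''.
  The isometries of $X = \ell_2 \oplus_1 \ell_2$ are generated by the orthogonal groups of the two summands and their exchange.
  The orbit of a tuple is determined by the unordered pair of Gram matrices of its two projections.
  Thus $X$ is $\aleph_0$-categorical and precisely homogeneous, without being a Hilbert space.
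\end{rmk}

\section{A question regarding the general case}
\label{sec:General}

Let $X$ be separable and transitive, and fix $x \in S$.
By Fact~\ref{fct:Effros}, for every $\varepsilon > 0$ and every $z \in S$ there is $\delta > 0$ such that each $y \in S$ within $\delta$ of $x$ is of the form $gx$, with $\|gz - z\| \leq \varepsilon$.
Equitransitivity says exactly that $\delta$ can be chosen independently of $z$.
By Theorem~\ref{thm:Equitransitive}, Mazur's question is therefore equivalent to the following one.

\begin{qst}
  In a separable transitive Banach space, can $\delta$ always be chosen independently of $z$?
\end{qst}

A positive answer for a single $\varepsilon < 1$ would settle the isomorphic half of the problem.
In the other direction, suppose that $X$ is not isomorphic to a Hilbert space.
Then there are unit vectors $y_n \to x$ and $z_n$ such that every isometry sending $x$ to $y_n$ moves $z_n$ by more than $1 - 1/n$.
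The proof of Lemma~\ref{lem:UniformEffros} shows that the sequence $[x,z_n]$ has no cluster point in $S^2 \sslash \Iso(X)$.
Our arguments give no control over such sequences, and we do not know whether they can exist.

\end{document}
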